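# Spectral theory of block Jacobi operators with power-like coefficients. All critical cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectra of Jacobi operators with power-like coefficients have been found case by case, each new degeneracy of the transfer matrix requiring a new construction. We treat all these cases together. The coefficients are square matrices of any size, possibly singular, with expansions in arbitrary real powers of $n$. No non-degeneracy is assumed. We show that no self-adjoint realization has singular continuous spectrum. Away from a finite set of thresholds, the eigenvalues do not accumulate, the absolutely continuous spectrum has locally constant multiplicity, and the limiting absorption principle and asymptotic completeness hold. The multiplicity is found by counting formal solutions. The results cover periodically modulated Jacobi matrices with any order of degeneracy and all matrix polynomial Hamiltonians with one degree of freedom.

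## 1. Introduction. Basic definitions

### 1.1. Block Jacobi operators

Let $a_n$ and $b_n=b_n^*$ be complex $d\times d$ matrices, and put
$$
(\mathcal Ju)_n=a_{n-1}^*u_{n-1}+b_nu_n+a_nu_{n+1},\qquad n\ge0,\quad a_{-1}=0. \tag{1.1}
$$
Let $J_{\min}$ be the closure in $\ell^2=\ell^2(\mathbb Z_+;\mathbb C^d)$ of the restriction of $\mathcal J$ to finitely supported sequences. Its adjoint $J_{\max}$ acts by (1.1) on all $u\in\ell^2$ with $\mathcal Ju\in\ell^2$. Throughout, $J$ is an arbitrary self-adjoint extension of $J_{\min}$, and $R(z)=(J-z)^{-1}$.

The matrices $a_n$ may be singular. Hence every Hermitian band matrix, semi-infinite or doubly infinite, takes the form (1.1) after its indices are grouped.

### 1.2. Power-like coefficients

A *formal series* is a finite or infinite sum
$$
\hat x=\sum_k x^{(k)}n^{s_k},\qquad s_k\in\mathbb R,\quad s_k\downarrow-\infty. \tag{1.2}
$$
We write $x_n=\hat x+O(n^{-N})$ if $x_n$ differs by $O(n^{-N})$ from the sum of the terms with $s_k>-N$. The sequence is *power-like* if this holds for every $N$. Periodically modulated sequences, which have different expansions on different residue classes, are included by enlarging $d$.

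### 1.3. Known results

Let $d=1$, $a_n\sim n^\sigma$ with $\sigma>0$, and $b_n/(2a_n)\to\gamma$. For $|\gamma|\ne1$ the limiting transfer matrix has distinct eigenvalues, and the theory is well developed; see [1, 7].

In the critical case $|\gamma|=1$ this matrix is a Jordan block. This case was studied by Janas, Naboko and Sheronova [8], by Naboko and Simonov [11], and by Yafaev [19], whose paper is our starting point. Yafaev showed that the spectrum is governed by $\sigma$ and by a parameter $\tau$ formed from the second terms of the expansions. For $\sigma>1$ he assumes $\tau\neq0$. The value $\tau=0$ is a further critical case.

Periodic modulations give a similar hierarchy, explored by Janas and Naboko [7], Damanik and Naboko [5], and Świderski and Trojan [17]. For blocks and for equations of higher order, there are results for particular classes and under hypotheses on the characteristic roots or on the solutions [2, 9, 10, 15, 16].

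### 1.4. Critical cases

The hierarchy of degeneracies does not end, and for blocks it branches in many ways. Our goal is a theorem that holds on all of it. We prove that *for all power-like coefficients the singular continuous spectrum is empty and the essential spectrum is a finite union of closed intervals and points*. We also diagonalize the continuous part of $J$. As far as we know, no such result without non-degeneracy assumptions was available.

For fixed $z$, rational exponents and invertible $a_n$, formal solutions of $\mathcal Ju=zu$ are given by classical theory [3, 12, 13, 18]. Their form alone does not settle the spectral problem, for two reasons. A solution like $\exp(izn+\sqrt n)$ would destroy all uniformity as $z$ approaches the real axis. Also, solutions that decay like a power without being square summable do carry singular continuous spectrum in other models [4]. The main point of the paper is that the symmetry of $\mathcal J$ removes both difficulties.

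Only finitely many terms of the expansions are needed, but we do not optimize their number. In the cases they cover, [17] and [19] allow larger remainders. We do not consider logarithmic or exponential coefficients, or the behavior of the resolvent at thresholds.

### 1.5. Scheme of the approach

A. We reduce $\mathcal J-z$ to an explicitly solvable first order system over the field of algebraic functions of $z$. This adapts the formal theory of [12, 13, 18] to real exponents and singular blocks.

B. We apply the inequality $\|(\mathcal J-z)u\|\ge|\operatorname{Im}z|\,\|u\|$ to approximate solutions. It yields a dichotomy that is uniform up to the real axis.

C. We show that the flux is positive definite on outgoing solutions. This parallels Krein's theory of definite multipliers of periodic systems [21].

D. The limiting absorption principle follows by the compactness argument of Eidus [6]. Analogous passages from asymptotics to spectra, for differential operators of higher order, are found in [14].

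The results are stated in Sect. 2. Steps A–D occupy Sects. 3–6.

## 2. Main results

### 2.1. Approximate Jost solutions

Fix formal matrix series $\hat a$ and $\hat b=\hat b^*$. In Sect. 3 we construct from them numbers $M<N$, a finite set $\mathcal T\subset\mathbb R$ of *thresholds*, and finitely many truncated formal solutions $u_\nu(z)$ of $\mathcal Ju=zu$. Our only assumption is
$$
a_n=\hat a+O(n^{-N}),\qquad b_n=\hat b+O(n^{-N}). \tag{2.1}
$$
It holds for all power-like coefficients with expansions $\hat a,\hat b$.

Let $\Delta$ be a component of $\mathbb R\setminus\mathcal T$. The entries of $u_\nu(z)$ are holomorphic near $\Delta$, and
$$
u_\nu(z)_n=E_\nu(n,z)(\ln n)^{l_\nu}\big(w_\nu(z)+o(1)\big),\qquad w_\nu(z)\in\mathbb C^d\setminus\{0\}. \tag{2.2}
$$
Here $l_\nu\in\mathbb Z_+$, and each $E_\nu$ has the form
$$
E(n,z)=(n!)^{\mu}\exp\Big(\sum_{0<\alpha\le1}q_\alpha(z)n^\alpha\Big)n^{\rho(z)}. \tag{2.3}
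$$
The sum is finite and $\mu\in\mathbb R$. The functions $e^{q_1}$, $q_\alpha$ for $\alpha<1$, and $\rho$ are algebraic.

We call (2.3), and the corresponding solutions, *tempered* on $\Delta$ if $\mu=0$ and all $q_\alpha$ are purely imaginary on $\Delta$. A tempered solution is *outgoing* if, for $\lambda\in\Delta$,
$$
u_\nu(\lambda)\notin\ell^2,\qquad u_\nu(\lambda+i\varepsilon)\in\ell^2\quad\text{for small }\varepsilon>0.
$$
Let $m=m(\Delta)$ be the number of outgoing solutions. For $c\in\mathbb C^m$ we write $\mathbf u(z)c=\sum c_\nu u_\nu(z)$, where the sum runs over these solutions.

### 2.2. Asymptotics at infinity

**Theorem 2.1.** *Assume (2.1). For $\lambda\in\Delta$ the limit*
$$
\langle B(\lambda)c,c\rangle=\lim_{\varepsilon\to+0}\varepsilon\|\mathbf u(\lambda+i\varepsilon)c\|^2 \tag{2.4}
$$
*exists and defines a continuous positive definite matrix $B(\lambda)$. Each outgoing solution has the form*
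$$
u_\nu(\lambda)_n=n^{(\varsigma-1)/2}e^{i\varphi(n,\lambda)}\big(w_\nu(\lambda)+o(1)\big),\qquad \varsigma\in[0,1], \tag{2.5}
$$
*where $\varphi$ is a real linear combination of $\ln n$ and powers $n^\alpha$, $0<\alpha\le1$. Moreover,*
$$
\partial_n\partial_\lambda\varphi(n,\lambda)\sim\omega(\lambda)n^{\varsigma-1},\qquad \omega>0,\qquad B_{\nu\nu}=|w_\nu|^2/(2\omega).
$$

Here $\varsigma,\varphi,\omega$ depend on $\nu$. The link between amplitude and phase in (2.5) is the universal relation found by Yafaev [20] for scalar equations whose solutions are assumed to have asymptotics of this type.

### 2.3. Spectral results

**Theorem 2.2.** *Assume (2.1), and let $J$ be any self-adjoint extension of $J_{\min}$.*

$1^0$ *The singular continuous spectrum of $J$ is empty.*

$2^0$ *Every compact subset of $\mathbb R\setminus\mathcal T$ contains finitely many eigenvalues of $J$, counted with multiplicity.*

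$3^0$ *The absolutely continuous part of $J$ on a component $\Delta$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\Delta;\mathbb C^{m(\Delta)})$.*

Every finite-valued step function can occur as the multiplicity. It suffices to take direct sums of affine images of the Chebyshev and Laguerre matrices.

Let $\Delta'$ be $\Delta$ with the eigenvalues of $J$ removed. Let $\mathcal X$ be the space of sequences with finite norm $\|f\|_{\mathcal X}=\sup_n(n+1)^M|f_n|$.

**Theorem 2.3.** *Let the assumptions of Theorem 2.2 hold.*

$1^0$ *The operators $R(z):\mathcal X\to\ell^\infty$, $\operatorname{Im}z>0$, are uniformly bounded near each point of $\Delta'$. For $f\in\mathcal X$ the entries of $R(z)f$ are continuous up to $\Delta'$, and*
$$
R(\lambda+i0)f=\mathbf u(\lambda)\,c(\lambda)f+O(n^{-1/2-\eta}) \tag{2.6}
$$
*with some $\eta>0$. The linear map $c(\lambda):\mathcal X\to\mathbb C^m$ is bounded and onto.*

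$2^0$ *For each $h\in C_0^\infty(\Delta';\mathbb C^m)$ there is $f\in\ell^2$ such that*
$$
\lim_{t\to+\infty}\Big\|e^{-itJ}f-\int e^{-it\lambda}\mathbf u(\lambda)h(\lambda)\,d\lambda\Big\|=0.
$$
*These vectors $f$, for all $\Delta$ and $h$, span a dense subspace of the orthogonal complement of the eigenvectors of $J$.*

### 2.4. Applications

**Corollary 2.4.** *Let $\sum C_{jk}x^j(d/dx)^k$ be a finite, formally symmetric sum with constant matrices $C_{jk}$. The conclusions of Theorem 2.2 hold for each of its self-adjoint extensions from the Schwartz class on $\mathbb R$.*

Indeed, in the Hermite basis this operator is a band matrix. The entries on its $k$-th diagonals are polynomials in $n$ multiplied by $\sqrt{(n+1)\cdots(n+k)}$, so they are power-like. No ellipticity is required. The corollary covers, for example, the single-mode multiphoton Rabi and Dicke Hamiltonians at all couplings.

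**Corollary 2.5.** *Let a scalar Jacobi matrix with positive off-diagonal entries be power-like on each residue class modulo $d$, and let $P_k$ be its orthonormal polynomials. Then $m(\Delta)\le1$. If $m(\Delta)=1$, the spectral measure has a continuous positive density $\xi$ on $\Delta'$, and for $\lambda\in\Delta'$*
$$
\big(P_{dn+k}(\lambda)\big)_{k=0}^{d-1}=\sqrt{\frac{2\omega(\lambda)}{\pi\xi(\lambda)}}\;n^{(\varsigma-1)/2}\Big(\operatorname{Im}\big(e^{i\varphi(n,\lambda)}w(\lambda)\big)+o(1)\Big),
$$
*where $w(\lambda)\in\mathbb C^d$ is a unit vector.*

We illustrate the count of outgoing solutions in the scalar critical case $a_n\sim n^\sigma$, $b_n\sim2n^\sigma$. This example is not used below. Let $\tilde a\sim n^\sigma$ be the series with $\tilde a(n)\tilde a(n+1)=\hat a(n)^2$. The substitution $u_n=(-1)^n\tilde a^{-1/2}v_n$ gives
$$
v_{n+1}+v_{n-1}=(2-t_n(z))v_n,\qquad t_n(z)=2-(\hat b-z)/\tilde a.
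$$
If $t_n(\lambda)\sim t_0n^{-p}$ with $p<2$, the usual Liouville–Green solutions are tempered exactly when $t_0>0$. Then $|u_n|^2$ and $\partial_n\partial_\lambda\varphi$ are both of order $n^{p/2-\sigma}$. If $n^2t_n(\lambda)\to t_0$, the exponents of $v$ are $1/2\pm\sqrt{1/4-t_0}$.

Let $-\tau n^{-r}$ be the leading term of $t_n(0)-1/(4n^2)$, with $r=\infty$ if this series vanishes. The count gives the following table.

| Parameters | Absolutely continuous spectrum |
|---|---|
| $\sigma<r$, $\sigma\le2$ | $[0,\infty)$ |
| $\sigma=r\le2$ | $[\tau,\infty)$ |
| $r<\sigma\le1+r/2$, $\tau<0$ | $\mathbb R$ |
| all other cases | empty |

For $r=1$ this agrees with [19], where the transitions occur at $\sigma=1$ and $\sigma=3/2$.

## 3. Ansatz

### 3.1. Formal systems

Let $\mathbf k$ be the algebraic closure of $\mathbb C(z)$, and let $\mathbb K$ consist of the series (1.2) with coefficients in $\mathbf k$. Denote by $\deg x$ the largest exponent of $x$. With the absolute value $|x|=e^{\deg x}$, $\mathbb K$ is a complete non-archimedean field. Its elements have roots of all orders. In Sects. 3.1 and 3.2 the symbols $O(n^s)$ and $o(n^s)$ mean degree $\le s$ and degree $<s$.

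Define $x^+(n)=x(n+1)$ by binomial expansion, and put $\delta x=x^+-x$. Since $\delta n^t=tn^{t-1}+\cdots$, termwise elimination shows that
$$
\mathbb K=\delta\mathbb K+\mathbf k\ln(1+1/n). \tag{3.1}
$$
It also shows that every series $o(n^{-1})$ equals $\delta x$ with $x=o(1)$.

Consider a system $y^+=Ay$ with $A\in GL_D(\mathbb K)$. A substitution $y=Gy'$ with $G\in GL_D(\mathbb K)$ replaces $A$ by the *equivalent* matrix $(G^+)^{-1}AG$.

**Lemma 3.1.** *Every $A$ is equivalent to an upper triangular matrix.*

*Proof.* By induction, it suffices to obtain a block triangular form when $D\ge2$. Suppose that there is none. This property is preserved when $A$ is multiplied by a scalar, so we may assume $\det A=1$. Every equivalent matrix then has determinant $1+O(n^{-1})$.

Let $S$ act on rows by $S\ell=\ell^+A$, and fix $\ell\neq0$. The span of $\ell,S\ell,\dots$ is invariant, so it is the whole space. Therefore $v=\ell y$ and its differences $\delta^iv$, $i<D$, can be taken as unknowns, and
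$$
\delta^Dv+p_1\delta^{D-1}v+\dots+p_Dv=0,\qquad p_i\in\mathbb K. \tag{3.2}
$$
Let $s$ be the minimum of $1$ and of the numbers $-\deg p_i/i$. In the unknowns $n^{is}\delta^iv$ the matrix of the system is
$$
I+n^{-s}(C+\tilde C),\qquad C\text{ constant},\quad\tilde C=o(1). \tag{3.3}
$$
If $s<1$, then $C$ is a companion matrix which is not nilpotent.

Suppose that $s<1$ and that $C$ has only one eigenvalue $c$. Then $c\neq0$. The determinant of (3.3) is $(cn^{-s})^D(1+o(1))$ for $s<0$, and $1+Dcn^{-s}+o(n^{-s})$ for $0<s<1$. Both are impossible. Thus $s=0$ and $(1+c)^D=1$. Divide the original $A$ by $1+c$, which preserves its determinant. The operator in (3.2), which was $(S-1-c)^D+o(1)$, becomes $(S-1)^D+o(1)$, so that now $s>0$. We may therefore assume that either $s=1$ or $C$ has at least two eigenvalues.

If $s<1$, conjugate $C$ to $\operatorname{diag}(C_1,C_2)$, where $C_1$ and $C_2$ have disjoint spectra. If $s=1$, choose an eigenvalue $C_1$ such that $C_1-t$ is not an eigenvalue for any real $t>0$. Conjugate $C$ to an upper block triangular matrix with diagonal blocks $C_1,C_2$.

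Put $F=C+\tilde C$. The relation $y_2=Gy_1$ is preserved by the system if
$$
n^s\delta G+G^+(F_{11}+F_{12}G)-F_{22}G=\tilde C_{21}. \tag{3.4}
$$
Define an operator $\mathcal L$ termwise by
$$
\mathcal L(xn^{-t})=(xC_1-C_2x-\chi tx)n^{-t},\qquad t>0,
$$
where $\chi=1$ if $s=1$ and $\chi=0$ otherwise. By the choice of $C_1,C_2$, it is an isometric bijection of the matrix series of negative degree. The left side of (3.4) differs from $\mathcal LG$ by a map which vanishes at zero and is a strict contraction on the ball $|G|\le|\tilde C|$. Hence (3.4) has a solution. Passing to the unknowns $y_1$ and $y_2-Gy_1$ gives a block triangular form, a contradiction. ∎

**Proposition 3.2.** *Every $A$ is equivalent to $\Phi^+\Phi^{-1}$, where*
$$
\Phi(n)=\bigoplus_jE_j(n)\,n^{H_j}. \tag{3.5}
$$
*Here the $E_j$ have the form (2.3), and the $H_j$ are strictly upper triangular matrices over $\mathbf k$. No ratio $E_i/E_j$ with $i\ne j$ is a real power of $n$.*

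*Proof.* Take $A$ triangular. Write a diagonal entry as $e=\zeta(n+1)^\mu\exp x$ with $x=o(1)$. Put $e^{q_1}=\zeta$. Let $\alpha q_\alpha$, $\alpha<1$, and $\rho$ be the coefficients of $n^{\alpha-1}$ and $n^{-1}$ in $x$. Then $e=(E^+/E)\exp\delta x'$ with $x'=o(1)$, and the substitution $G=\exp x'$ removes the last factor. Substitutions $G=n^t$ allow us to make two functions $E$ equal whenever their ratio is a real power of $n$.

Next we treat the superdiagonals one after another. An elementary substitution with entry $x$ in position $(i,k)$ changes $A_{ik}$ by
$$
e_ix-e_kx^+=-e_k(\delta x-hx),\qquad h=e_i/e_k-1.
$$
Otherwise it affects only higher superdiagonals.

If $E_i\ne E_k$, the map $x\mapsto\delta x-hx$ is onto. For $\deg h>-1$ this follows by iteration. Otherwise $h=\rho/n+o(n^{-1})$ with $\rho\notin\mathbb R$, and the principal part $n^t\mapsto(t-\rho)n^{t-1}$ is invertible. So $A_{ik}$ can be made zero.

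If $E_i=E_k$, then by (3.1) we can choose a constant $H_{ik}$ and make $A_{ik}$ equal to the $(i,k)$ entry of $e_i(1+1/n)^H$. Grouping equal functions $E_i$ gives (3.5). ∎

### 3.2. Reduction of the Jacobi equation

Let $\mathcal R=\mathbb K[S,S^{-1}]$ be the ring of formal difference operators, with $Sx=x^+S$. The series $\hat a,\hat b$ define a $d\times d$ matrix $\hat{\mathcal J}$ over $\mathcal R$. Put $L=\hat{\mathcal J}-z$.

**Proposition 3.3.** *There are a matrix $A=\Phi^+\Phi^{-1}$ of some size $D\ge0$, with $\Phi$ as in (3.5), and matrices $U,V,X,Y,Z,Z'$ over $\mathcal R$ such that, with $T=S-A$,*
$$
LU=XT,\quad TV=YL,\quad UV=I+ZL,\quad VU=I+Z'T,\quad YX=I+TZ'. \tag{3.6}
$$
*The entries of $U$ belong to $\mathbb K$.*

*Proof.* Consider the left module of rows $\mathcal M=\mathcal R^d/\mathcal R^dL$. Let $\mathcal R_0\subset\mathcal R$ be the subring whose series have complex coefficients. It has a Euclidean algorithm. Thus, for a standard row $e$, the $d+1$ rows $e\hat{\mathcal J}^k$, $0\le k\le d$, satisfy a non-trivial relation $\sum p_ke\hat{\mathcal J}^k=0$ with $p_k\in\mathcal R_0$. In $\mathcal M$ it reads $(\sum p_kz^k)e=0$. This operator is non-zero because $z$ is transcendental. It follows that $D=\dim_{\mathbb K}\mathcal M$ is finite.

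Let the rows of $V$ represent a basis of $\mathcal M$. Since $S$ acts bijectively, $SV=AV+YL$ with an invertible $A$. We choose the basis according to Proposition 3.2. Expanding the standard rows in this basis gives the third identity.

The module $\mathcal R^D/\mathcal R^DT$ is spanned over $\mathbb K$ by the standard rows, so right multiplication by $V$ maps it isomorphically onto $\mathcal M$. The rows of $LU$ and of $VU-I$ are mapped to zero. This gives the first and fourth identities. Finally,
$$
YXT=YLU=TVU=(I+TZ')T,
$$
and the monic factor $T$ can be cancelled. ∎

For a vector $v$ over $\mathbf k$ in the $j$-th block, $U\Phi v$ is a formal solution belonging to $E_j\,\mathbb K[\ln n]^d$. The map $v\mapsto U\Phi v$ is injective by the fourth identity in (3.6). Order monomials first by the power of $n$ and then by the power of $\ln n$. In each block choose a basis $v_\nu$ for which the leading terms
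$$
E_j\,n^{t_\nu}(\ln n)^{l_\nu}w_\nu
$$
of $U\Phi v_\nu$ are linearly independent. Put $E_\nu=E_jn^{t_\nu}$ and $\rho_\nu=\rho_j+t_\nu$. Then the vectors $w_\nu$ with the same pair $(E_\nu,l_\nu)$ are linearly independent.

### 3.3. Truncation and thresholds

Let $K\ge1$ bound all $|t_\nu|$ and the degrees of all coefficients of the operators in (3.6). Set
$$
M=5K+4,\qquad N=7K+7.
$$
From now on $L=\mathcal J-z$. We discard from $U,V,X,Y,Z,Z'$ all terms of degree $\le-N$. We regard the truncated coefficients, as well as $\Phi$ and $A$, as functions of $n\ge1$, extended by zero.

Only finitely many algebraic functions of $z$ remain, and they lie in one finite extension of $\mathbb C(z)$. Put into $\mathcal T$ its real branch points, the real poles of these functions, and the real zeros of the functions $e^{q_1}$. Fix a branch near each complementary interval.

By (2.1), *identities (3.6) now hold up to band operators with entries $O(n^{K-N})$*. This bound is locally uniform in a complex neighborhood of each interval. By Cauchy's formula it holds for the $z$-derivatives too. The sequences $u_\nu=U\Phi v_\nu$ satisfy (2.2).

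We add finitely many points to $\mathcal T$ so that the following holds on every component $\Delta$:

- The $v_\nu$ remain a basis, distinct $E_\nu$ remain distinct, and the independence of the $w_\nu$ is preserved.
- Each of the functions $\operatorname{Re}q_\alpha$, $q_\alpha'$, $\rho_\nu'$ and $\operatorname{Re}\rho_\nu+1/2$ vanishes either identically or nowhere.

This is possible because real parts and squared moduli of algebraic functions are algebraic on the real line.

## 4. The difference equation near the real axis

### 4.1. Uniform dichotomy

For a function (2.3), let $\varsigma$ be the largest $\alpha$ for which $q_\alpha$ is not constant. Put $\varsigma=0$ if there is no such $\alpha$.

**Lemma 4.1.** *Suppose that a block of (3.5) has $\mu=0$ and $\varsigma>0$, and that $\operatorname{Re}q_\alpha=0$ on $\Delta$ for all $\alpha\ge\varsigma$. Then it is tempered, and $|\operatorname{Re}\rho_j|\le K+1$ on $\Delta$.*

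*Proof.* Fix $\lambda\in\Delta$ and let $z=\lambda\pm i/k$, where $k$ is a large integer. The number $q_\varsigma'(\lambda)$ is imaginary and non-zero, so we can choose the sign for which $\operatorname{Re}q_\varsigma(z)<0$. Then $E(n,z)=E_j(n,z)$ decays faster than any power of $n$.

Let $y_n=E(n,z)v$, where $v$ is the first standard vector of the block. Then $(Ty)_n=0$ for $n\ge1$. The sequence $u=Uy$ decays rapidly, so it belongs to $\operatorname{dom}J_{\min}$ and $\|u\|\le k\|Lu\|$. The first and fourth identities in (3.6) give
$$
\|n^{-K}y\|\le Ck\big(1+\|n^{K-N}y\|\big),
$$
with $C$ independent of $k$.

For large $k$, the contribution of $n>k$ to the right side is absorbed by the left side. For $n\le k$ the numbers $|E(n,z)|$ and $|E(n,\lambda)|$ are comparable, because $\partial_z\ln E=O(n)$. Hence $x_n=n^{-K-1}|E(n,\lambda)|$ satisfies
$$
x_k^2\le C+C\sum_{n\le k}n^{-2}x_n^2.
$$
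By Gronwall's inequality, $|E(n,\lambda)|\le Cn^{K+1}$.

The adjoints of the second and fifth identities are
$$
L^*Y^*=V^*T^*,\qquad X^*Y^*=I+Z'^*T^*,
$$
with errors of the same order. They have the same form as the two identities just used, and $L^*=\mathcal J-\bar z$. The equation $T^*y=0$ is solved by $y_n=\overline{E(n+1,z)}{}^{-1}v'$, where $v'$ is the last standard vector of the block. Repeating the argument in the opposite half-plane gives $|E(n,\lambda)|^{-1}\le Cn^{K+1}$. The two bounds prove the lemma. ∎

Fix $\lambda_0\in\Delta$. Let $\Omega$ be a sufficiently small closed upper half-disc centered at $\lambda_0$, and write $z=\lambda+i\varepsilon$. All constants below are uniform in $z\in\Omega$. Every statement has an analogue in the lower half-disc.

Consider a block which is not tempered. If $\mu=0$, let $\beta$ be the largest $\alpha$ with $\operatorname{Re}q_\alpha\ne0$ on $\Delta$. By Lemma 4.1, all $q_\alpha$ with $\alpha>\beta$ are imaginary constants. If $\mu\neq0$, put $\beta=1$. In both cases, with a fixed sign,
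$$
\pm\ln|E(n+1,z)/E(n,z)|\ge cn^{\beta-1},\qquad n\ge n_0,\quad z\in\Omega. \tag{4.1}
$$

For a tempered block write $q_\alpha=i\theta_\alpha$ and $\theta=\sum\theta_\alpha n^\alpha$. If $\varsigma=0$, then $\theta$ is real. If $\varsigma>0$, then
$$
c\varepsilon n^{\varsigma-1}\le\pm\partial_n\operatorname{Im}\theta(n,z)\le C\varepsilon n^{\varsigma-1},\qquad n\ge n_0, \tag{4.2}
$$
where $\pm$ is the sign of $\theta_\varsigma'$ on $\Delta$. Thus the outgoing solutions are of two types:

(i) $\varsigma>0$, $\theta_\varsigma'>0$ and $\operatorname{Re}\rho_\nu\ge-1/2$ on $\Delta$;

(ii) $\varsigma=0$ and $\rho_\nu=-1/2+i\theta_0$, where $\theta_0$ is real and $\theta_0'>0$ on $\Delta$.

Any other tempered solution satisfies, for some $\eta>0$,
$$
|u_\nu(z)_n|\le Cn^{-1/2-\eta}\quad\text{whenever } z\in\Omega \text{ and } u_\nu(z)\in\ell^2. \tag{4.3}
$$

### 4.2. Independence of the approximate solutions

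**Lemma 4.2.** *Let $z\in\Omega$. If a linear combination $\sum c_\nu u_\nu(z)$ of tempered solutions belongs to $\ell^2$, then $c_\nu=0$ whenever $u_\nu(z)\notin\ell^2$.*

*Proof.* The functions $|E_\nu|(\ln n)^{l_\nu}$ are totally ordered by growth. Let $\psi_n$ be the largest of those with $c_\nu\neq0$. If the assertion fails, then $\psi_n\ge cn^{-1/2}$. Collecting terms with equal $E_\nu$, we get
$$
\sum c_\nu u_\nu(z)_n=\psi_n\Big(\sum_kx_ke^{i\phi_k(n)}+o(1)\Big),\qquad x_k\ne0.
$$
The $\phi_k$ are real combinations of $\ln n$ and powers $n^\alpha$, $0<\alpha\le1$. They are distinct modulo $2\pi n\mathbb Z$.

For a difference $\phi$ of two such phases, the partial sums of $\sum n^{-1}e^{i\phi(n)}$ are bounded. This is clear if $\phi$ is a multiple of $\ln n$. Otherwise the Kusmin–Landau inequality gives $\sum_{n\le p}e^{i\phi(n)}=O(p^{1-\alpha})$ with some $\alpha>0$, and we sum by parts. Consequently the squared norm of our combination over $n\le p$ is at least $c\ln p$, a contradiction. ∎

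### 4.3. Asymptotics of bounded solutions

**Proposition 4.3.** *Let $z\in\Omega$, $\|u\|_\infty\le1$ and $\|Lu\|_{\mathcal X}\le1$. Then*
$$
u=\sum_{\text{tempered}}c_\nu u_\nu(z)+O(n^{-K-2}),\qquad|c_\nu|\le C. \tag{4.4}
$$
*If also $u\in\ell^2$, then*
$$
u=\mathbf u(z)c+r,\qquad|c|\le C,\quad|r_n|\le C(n+1)^{-1/2-\eta}, \tag{4.5}
$$
*and $c=0$ when $z$ is real. The constants do not depend on $u$ or $z$.*

*Proof.* Put $y=Vu$ and $p=4K+4$. Then $y=O(n^K)$, and $f=Ty=O(n^{-p})$ by (3.6). In each block,
$$
y_n=\Phi(n)\Big(\Phi(n_0)^{-1}y_{n_0}+\sum_{k=n_0}^{n-1}\Phi(k+1)^{-1}f_k\Big), \tag{4.6}
$$
and
$$
\|\Phi(n)\Phi(k)^{-1}\|\le C\,|E(n)/E(k)|\,(1+|\ln(n/k)|)^D.
$$
We distinguish three cases.

*The block is not tempered.* If $|E|$ decreases in (4.1), then (4.6) gives $y_n=O(n^{1-p})$. If it increases, the polynomial bound on $y$ forces
$$
y_n=-\sum_{k\ge n}\Phi(n)\Phi(k+1)^{-1}f_k,
$$
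which obeys the same estimate.

*The block is tempered and $\operatorname{Re}\rho_j(\lambda_0)<-p/2$.* Then $\varsigma=0$ by Lemma 4.1. Hence $\|\Phi(n)\Phi(k)^{-1}\|\le C(k/n)^{p/2}$ for $k\le n$, and (4.6) gives $y_n=O(n^{-p/2})$.

*The block is tempered and $\operatorname{Re}\rho_j(\lambda_0)\ge-p/2$.* Put $n_z=\varepsilon^{-1/\varsigma}$ if $\varsigma>0$, $\theta_\varsigma'>0$ and $\varepsilon>0$. Otherwise put $n_z=\infty$. By (4.2) the vector
$$
v=\Phi(n_0)^{-1}y_{n_0}+\sum_{n_0\le k<n_z}\Phi(k+1)^{-1}f_k
$$
is uniformly bounded. Up to sign, $y_n-\Phi(n)v$ is the sum of $\Phi(n)\Phi(k+1)^{-1}f_k$ over $k$ between $n$ and $n_z$.

For $n\le k<n_z$ these terms are at most $C(k/n)^{p/2+1}k^{-p}$. For $n_z\le k<n$ they are at most
$$
C(n/k)^Ce^{-c\varepsilon(n^\varsigma-k^\varsigma)}k^{-p}\le C'n^{-p},
$$
because $\varepsilon(n^\varsigma-k^\varsigma)\ge(n/k)^\varsigma-1$. In either situation $y_n=\Phi(n)v+O(n^{1-p})$.

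The third identity in (3.6) gives $u=Uy+O(n^{-p})$, and (4.4) follows. For $u\in\ell^2$, Lemma 4.2 and (4.3) turn (4.4) into (4.5). ∎

## 5. Outgoing solutions

### 5.1. The boundary form

Put $g_\nu=Lu_\nu$ and $\mathbf g(z)c=L\mathbf u(z)c$. For the block of an outgoing solution we have $\Phi=O(n^{K+2})$ and $\partial_z\Phi=O(n^{K+3})$ on $\Omega$. For type (i) this follows from Lemma 4.1, and for type (ii) from $|t_\nu|\le K$. The first identity in (3.6) now gives
$$
\partial_z^ku_\nu=O(n^{2K+2+k}),\qquad\partial_z^kg_\nu=O(n^{-M-1+k}),\qquad k=0,1. \tag{5.1}
$$

**Lemma 5.1.** *If $u_\nu$ is outgoing, $z\in\Omega$ and $\varepsilon>0$, then $u_\nu(z)\in\operatorname{dom}J_{\min}$.*

*Proof.* Solutions of type (i) decay rapidly, so we consider type (ii). By (5.1), $u_\nu(z)\in\operatorname{dom}J_{\max}$. On this domain Green's formula reads
$$
\langle\mathcal Ju,v\rangle-\langle u,\mathcal Jv\rangle=\lim_{n\to\infty}W_n(u,v),\qquad W_n(u,v)=\langle a_nu_{n+1},v_n\rangle-\langle u_n,a_nv_{n+1}\rangle.
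$$
We must show that the limit vanishes for $u=u_\nu(z)$ and every $v\in\operatorname{dom}J_{\max}$.

Fix a non-real $z_0$ close to $\lambda_0$. By von Neumann's formula we may assume that $J_{\max}v=z_1v$, where $z_1$ is $z_0$ or $\bar z_0$. By (4.4) and Lemma 4.2, $v$ is a combination of square summable tempered solutions $u_\kappa(z_1)$, up to a term $O(n^{-K-2})$. That term does not contribute to the limit. Neither do the rapidly decaying solutions.

Each remaining $u_\kappa(z_1)$ has $\varsigma=0$, and it belongs to $\operatorname{dom}J_{\max}$ by (3.6). For such a solution,
$$
W_n\big(u_\nu(z),u_\kappa(z_1)\big)=e^{i\phi(n)}\,n^{\rho_\nu(z)+\overline{\rho_\kappa(z_1)}}\,F(n)+o(1).
$$
Here $\phi$ is real, and $F$ is a finite combination of terms $n^t(\ln n)^l$. The exponents $t$ belong to a finite set independent of $z$.

Unless $\operatorname{Re}\rho_\nu(z)$ belongs to a certain finite set, the modulus of this expression tends to $0$ or to $\infty$. Since a finite limit exists, that limit is zero. The function $\rho_\nu$ is not constant, so this holds for a dense set of $z$. It extends to all $z$ because $u_\nu(z)$ is continuous in the graph norm for $\varepsilon>0$. ∎

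**Remark 5.2.** The proof shows that the square summable tempered solutions at $z_0$ and $\bar z_0$ span $\operatorname{dom}J_{\max}$ modulo $\operatorname{dom}J_{\min}$. The deficiency indices are therefore the numbers of positive and negative squares of the form $i\lim W_n$ on their span. They depend only on $\hat a$ and $\hat b$.

### 5.2. Positivity of the flux

*Proof of Theorem 2.1.* Define a Hermitian matrix on $\Omega$ by
$$
\langle B(z)c,c\rangle=-\operatorname{Im}\sum_n\big\langle(\mathbf g(z)c)_n,(\mathbf u(z)c)_n\big\rangle.
$$
By (5.1) it is a Lipschitz function of $z$ up to the real axis. By Lemma 5.1 and the symmetry of $J_{\min}$,
$$
\varepsilon\|\mathbf u(z)c\|^2=\langle B(z)c,c\rangle,\qquad\varepsilon>0. \tag{5.2}
$$
This proves (2.4) and shows that $B(\lambda)\ge0$.

Suppose that $\langle B(\lambda)c,c\rangle=0$. Then the right side of (5.2) is $O(\varepsilon)$, so $\|\mathbf u(\lambda+i\varepsilon)c\|$ is bounded. By Fatou's lemma $\mathbf u(\lambda)c\in\ell^2$, and Lemma 4.2 gives $c=0$. Thus $B(\lambda)>0$.

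In particular, $\|u_\nu(\lambda+i\varepsilon)\|^2$ has the exact order $\varepsilon^{-1}$. We compare this with (2.2). For type (i), put $s=2\operatorname{Re}\rho_\nu(\lambda)+1\ge0$. As $n\to\infty$ and $\varepsilon\to0$,
$$
|u_\nu(z)_n|^2=\big(|w_\nu|^2+o(1)\big)\,n^{s-1}(\ln n)^{2l_\nu}\exp\big(-2\varepsilon\theta_\varsigma'n^\varsigma(1+o(1))\big).
$$
The sum over $n$ has the order $\varepsilon^{-s/\varsigma}|\ln\varepsilon|^{2l_\nu}$ if $s>0$, and $|\ln\varepsilon|^{2l_\nu+1}$ if $s=0$. Hence $s=\varsigma$ and $l_\nu=0$. Comparison with an integral then gives $B_{\nu\nu}=|w_\nu|^2/(2\varsigma\theta_\varsigma')$.

For type (ii) the same formula holds with $s=0$ and with $\theta_0'\ln n$ in place of $\theta_\varsigma'n^\varsigma$. The sum has the order $\varepsilon^{-2l_\nu-1}$. Hence $l_\nu=0$ and $B_{\nu\nu}=|w_\nu|^2/(2\theta_0')$.

In both cases we obtain (2.5) with $\varphi=\theta+\operatorname{Im}\rho_\nu\ln n$. ∎

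Since $\varsigma\le1$, we now have $l_\nu=0$ and $\operatorname{Re}\rho_\nu(z)\le(\varsigma-1)/2+C\varepsilon$. Together with (4.2), this gives
$$
\|\mathbf u(z)c\|_\infty\le C|c|,\qquad z\in\Omega. \tag{5.3}
$$

## 6. Spectral results

### 6.1. Eigenvalues

By (4.5), normalized eigenvectors with eigenvalues near $\lambda_0\in\Delta$ satisfy $|u_n|\le C(n+1)^{-1/2-\eta}$. These bounds define a compact subset of $\ell^2$, which cannot contain an infinite orthonormal family. This proves part $2^0$ of Theorem 2.2. In particular, $\Delta'$ is open.

### 6.2. Limiting absorption principle

**Lemma 6.1.** *Let $\lambda\in\Delta'$ and $f\in\mathcal X$. There is at most one pair $c\in\mathbb C^m$, $r\in\operatorname{dom}J$ such that*
$$
(J-\lambda)r=f-\mathbf g(\lambda)c. \tag{6.1}
$$

*Proof.* Let $f=0$ and $z=\lambda+i\varepsilon$. By Lemma 5.1,
$$
\mathbf u(z)c=R(z)\mathbf g(z)c=-R(z)(J-\lambda)r+R(z)\big(\mathbf g(z)-\mathbf g(\lambda)\big)c.
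$$
Both terms are bounded in $\ell^2$ as $\varepsilon\to0$, the second by (5.1). Since $B(\lambda)>0$, (2.4) gives $c=0$. Then $r=0$, because $\lambda$ is not an eigenvalue. ∎

*Proof of Theorem 2.3, part $1^0$.* Suppose that the uniform bound fails near $\lambda_0\in\Delta'$. Then there are $z_k\to\lambda_0$ and $u^k=R(z_k)f^k$ with $\|u^k\|_\infty=1$ and $\|f^k\|_{\mathcal X}\to0$. Write $u^k=\mathbf u(z_k)c^k+r^k$ as in (4.5). We have
$$
\varepsilon_k\|u^k\|^2=\operatorname{Im}\langle u^k,f^k\rangle\to0,
$$
and the norms $\|r^k\|$ are bounded. By (5.2) and the positivity of $B$, it follows that $c^k\to0$.

A subsequence of $r^k$ converges in $\ell^2$ to some $r$, and $\|r\|_\infty=1$ by (5.3). Lemma 5.1 shows that $r^k\in\operatorname{dom}J$, and
$$
(J-z_k)r^k=f^k-\mathbf g(z_k)c^k\to0.
$$
Thus $r$ is an eigenvector with eigenvalue $\lambda_0$, a contradiction.

Now fix $f\in\mathcal X$ and let $z\to\lambda\in\Delta'$ in any manner from the upper half-plane. The pairs $(c,r)$ in the decompositions (4.5) of $R(z)f$ stay in a compact subset of $\mathbb C^m\times\ell^2$. Every limit point satisfies (6.1), so by Lemma 6.1 they converge. This proves (2.6), the continuity of $R(z)f$ and of $c(\lambda)f$, and the linearity and boundedness of $c(\lambda)$. Lemma 6.1 also gives
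$$
c(\lambda)\mathbf g(\lambda)=I,\qquad R(\lambda+i0)\mathbf g(\lambda)=\mathbf u(\lambda). \tag{6.2}
$$
Hence $c(\lambda)$ is onto. ∎

### 6.3. Continuous spectrum

*Proof of Theorem 2.2, parts $1^0$ and $3^0$.* Put
$$
(\mathcal Ff)(\lambda)=\pi^{-1/2}B(\lambda)^{1/2}c(\lambda)f.
$$
By (4.5) and (5.2), for $f,f'\in\mathcal X$ we have
$$
\lim_{\varepsilon\to+0}\frac\varepsilon\pi\big\langle R(\lambda+i\varepsilon)f,R(\lambda+i\varepsilon)f'\big\rangle=\big\langle(\mathcal Ff)(\lambda),(\mathcal Ff')(\lambda)\big\rangle. \tag{6.3}
$$
Locally in $\Delta'$, the expression under the limit is bounded by $C\|f\|_{\mathcal X}\|f'\|_{\mathcal X}$. By Stone's formula, the spectral measure of the pair $f,f'$ is absolutely continuous on $\Delta'$, with density (6.3). The space $\mathcal X$ is dense in $\ell^2$, and the union of the sets $\Delta'$ has a countable complement. This proves $1^0$.

For bounded Borel functions $\chi_k$ supported in $\Delta'$, the map
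$$
\sum\chi_k(J)f_k\mapsto\sum\chi_k\,\mathcal Ff_k
$$
is therefore isometric, and it intertwines $J$ with multiplication by $\lambda$. By (6.2), near each $\lambda_0\in\Delta'$ the continuous functions $\mathcal Fg_\nu(\lambda_0)$ form a basis of $\mathbb C^m$. Hence the range is dense in $L^2(\Delta;\mathbb C^m)$. This proves $3^0$. ∎

### 6.4. Time evolution

*Proof of Theorem 2.3, part $2^0$.* The $\ell^2$-valued function $\mathbf g(\lambda)h(\lambda)$ is $C^1$ and compactly supported. By Plancherel's theorem,
$$
G(t)=\int e^{-it\lambda}\mathbf g(\lambda)h(\lambda)\,d\lambda
$$
belongs to $L^1(\mathbb R;\ell^2)$. Use $R(z)=i\int_0^\infty e^{-is(J-z)}ds$, let $\varepsilon\to0$ entrywise, and apply (6.2). We obtain
$$
\int e^{-it\lambda}\mathbf u(\lambda)h(\lambda)\,d\lambda=i\int_0^\infty e^{-isJ}G(t-s)\,ds=ie^{-itJ}\int_{-\infty}^te^{isJ}G(s)\,ds.
$$
The required limit thus holds with $f=i\int_{\mathbb R}e^{isJ}G(s)\,ds$.

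Insert the factor $e^{-\varepsilon|s|}$ in this integral, take the scalar product with $f'\in\mathcal X$, and use (6.2) and (6.3). This gives
$$
f=2i\sqrt\pi\,\mathcal F^*B^{1/2}h.
$$
By Theorem 2.2, such vectors are dense in the spectral subspace of $\Delta'$. ∎

### 6.5. Orthogonal polynomials

*Proof of Corollary 2.5.* The first basis vector $e_0$ is cyclic, so $m\le1$. Let $m=1$. By (6.3), the density
$$
\xi(\lambda)=\pi^{-1}B(\lambda)|c(\lambda)e_0|^2
$$
is continuous on $\Delta'$.

Every finitely supported vector equals $p(J)e_0$ for a polynomial $p$, and its spectral density is $|p|^2\xi$. If $\xi(\lambda)=0$, then $c(\lambda)$ vanishes on all such vectors. By (5.1) they approximate $g_\nu(\lambda)$ in $\mathcal X$, which contradicts (6.2). Hence $\xi>0$.

The $k$-th scalar component of $R(z)e_0$ differs from $P_k(z)\langle R(z)e_0,e_0\rangle$ by a real polynomial in $z$. Its imaginary part at $z=\lambda+i0$ is therefore $\pi\xi(\lambda)P_k(\lambda)$. It remains to take the imaginary part of (2.6) with $f=e_0$, and to use (2.5) together with
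$$
|c(\lambda)e_0|=(\pi\xi/B)^{1/2},\qquad B=|w_\nu|^2/(2\omega).\qquad∎
$$
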